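# KLEIN–GORDON LOWER BOUNDS FOR ALL LEVELS OF THE SPINLESS SALPETER EQUATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin and Roy bounded the ground-state energy of $\sqrt{m^2+{\bf p}^2}-v/r$ from below by the corresponding Klein–Gordon energy. We prove the same inequality for every excited level, at every coupling $v\le 2/\pi$ for which the Klein–Gordon level is real. The bound is exact through order $v^4$. As a consequence, if $V(r)$ is a convex transformation of $-1/r$, every level of $H=\beta\sqrt{m^2+{\bf p}^2}+V(r)$ satisfies
$$E_{n\ell}\ge\min_{r>0}\left[\beta\sqrt{m^2+\frac{P^2}{r^2}}+V(r)\right],\qquad P^2=\Big(n-\tfrac12+\sqrt{(\ell+\tfrac12)^2-\bar v^2}\Big)^2+\bar v^2 ,$$
provided that $r^2V'(r)\le\beta\bar v$ at the minimum. Here $\bar v\le\frac12$ for $\ell=0$, and $\bar v\le 2\ell/\pi$ for $\ell\ge1$.

*PACS numbers:* 03.65.Ge, 03.65.Pm, 11.10.St

## 1 Introduction

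This paper concerns the excited states of the spinless-Salpeter Hamiltonian
$$H=\beta\sqrt{m^2+{\bf p}^2}+V(r),\qquad \beta>0,\quad m>0,\tag{1}$$
for a central potential in three dimensions. Its levels $E_{n\ell}$ are labelled by $n=1,2,\dots$ and $\ell=0,1,\dots$.

Hall, Lucha and Schöberl [1] derived envelope bounds of the form
$$\min_{r>0}\left[\beta\sqrt{m^2+P^2/r^2}+V(r)\right].\tag{2}$$
If $V$ is a concave function of $r^2$, the choice $P=2n+\ell-\frac12$ gives an upper bound to each level. Their lower bound, for convex functions of $-1/r$, sees only the bottom of the spectrum. It rests on the ground-state Coulomb estimates of Herbst [2] and of Martin and Roy [3].

The Coulomb ground-state estimate was sharpened by Raynal et al. [4], and the envelope method was refined in Ref. [5]. Hall and Lucha [6] extended the Martin–Roy argument to the ground states of other potentials. For excited Coulomb levels, Frank, Siedentop and Warzel [7] bounded the binding energies by a constant multiple of the Schrödinger values. That estimate has the right order in $n+\ell$, but it does not reproduce the fine structure.

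The Martin–Roy bound is the lowest of the Klein–Gordon energies
$${\cal E}_{n\ell}(v)=\frac{m}{\sqrt{1+v^2/N^2}},\qquad N=n-\tfrac12+\nu,\quad \nu=\sqrt{\lambda^2-v^2},\quad\lambda=\ell+\tfrac12 .\tag{3}$$
It follows from the operator monotonicity of the square root: $A^2\ge B^2$ implies $A\ge B$ for positive operators. This argument covers $n=1$ for each $\ell$, but it cannot count eigenvalues. Already among positive $2\times2$ matrices, $A-B$ may have two negative eigenvalues while $A^2-B^2$ has only one.

We show that (3) is nevertheless a lower bound for every $n$. The tools are collected in Sec. 2, and the Coulomb inequality is proved in Sec. 3. In Sec. 4 it yields the lower bound (2) for all levels, and Sec. 5 treats the Coulomb-plus-linear potential.

## 2 The Salpeter and Klein–Gordon Coulomb problems

### 2.1 Scaling behaviour

On reduced radial functions, which we take to be real, the kinetic energy acts as $\beta A$, where
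$$A=\sqrt{-\frac{d^2}{dr^2}+\frac{\ell(\ell+1)}{r^2}+m^2},\qquad D(A)=H^1_0(0,\infty).$$
We define $E_{n\ell}$ as the $n$th min–max value of $\beta A+V$ on $C_0^\infty(0,\infty)$. Below the essential spectrum these values are the eigenvalues of the Friedrichs extension [8]. We write $e_{n\ell}(v)$ for the min–max values of $A-v/r$. Hardy's inequality and operator monotonicity give $A\ge\lambda/r$, so they are finite for all $v\le\lambda$.

Both $e_{n\ell}$ and ${\cal E}_{n\ell}$ are proportional to $m$. Until the end of Sec. 3.2 we fix $n,\ell,v$ and choose $m$ so that ${\cal E}_{n\ell}=1$:
$$m^2=1+\kappa^2,\qquad\kappa=v/N,\qquad b(r)\equiv1+v/r .$$
The inequality to be proved is then $e_{n\ell}\ge1$.

### 2.2 The Klein–Gordon solutions

The radial Klein–Gordon equation reads $\phi''=q\phi$, with
$$q=\frac{\ell(\ell+1)}{r^2}+m^2-b^2=\frac{\nu^2-\frac14}{r^2}-\frac{2v}r+\kappa^2 .$$
With $\sigma=\nu+\frac12$, its bound state is
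$$\phi=r^\sigma e^{-\kappa r}\,{}_1F_1(1-n;2\sigma;2\kappa r)=r^\sigma e^{-\kappa r}\prod_{j=1}^{n-1}\Big(1-\frac r{r_j}\Big),$$
where $0<r_1<\dots<r_{n-1}$. The first two coefficients of the polynomial give
$$\sum_j\frac1{r_j}=\frac v\sigma-\kappa,\qquad \sum_j\frac1{r_j^2}=\frac{v^2/\sigma^2-\kappa^2}{2\sigma+1}.\tag{4}$$
Hence, to the left of the first zero,
$$\rho\equiv\frac{\phi'}\phi=\frac\sigma r-\kappa-\sum_j\frac1{r_j-r}\le\frac\sigma r-\frac v\sigma .\tag{5}$$

We shall repeatedly use the classical identity
$$y'^2+(\rho'+\rho^2)y^2=(y'-\rho y)^2+(\rho y^2)' ,\tag{6}$$
which holds for arbitrary $\rho$. Suppose that $\phi(r_0)\ne0$ and that $y\in H^1(r_0,\infty)$ vanishes at the zeros of $\phi$ beyond $r_0$. Integrating (6) between the zeros gives
$$\int_{r_0}^\infty(y'^2+qy^2)\,dr\ge-\rho(r_0)\,y(r_0)^2 .\tag{7}$$

### 2.3 The counting principle

We use the standard representation of a square root by an extension in one further variable [9]. For $U(r,t)$ on the quadrant $r,t>0$, vanishing at $r=0$, let
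$$I[U]=\iint\Big[U_r^2+U_t^2+\Big(m^2+\frac{\ell(\ell+1)}{r^2}\Big)U^2\Big]dr\,dt,\qquad J[U]=I[U]-\int b\,U(r,0)^2dr .$$
By the spectral theorem,
$$(\psi,A\psi)=\min\{I[U]:U(\cdot,0)=\psi\},\tag{8}$$
and the minimizer is $e^{-tA}\psi$. By a test function we mean an element of $C_0^\infty((0,\infty)\times[0,\infty))$. Test functions are dense in the norm $I^{1/2}$. The form $J$ is continuous in that norm, by (8) and $A\ge\lambda/r$.

**Lemma 1.** *We have $e_{n\ell}\ge1$ if either of the following holds:*

(a) *$(\psi,(A-b)\psi)\ge0$ for all $\psi\in C_0^\infty(0,\infty)$ that obey $n-1$ given linear conditions;*

(b) *$J[U]\ge0$ for all test functions that obey $n-1$ given linear conditions.*

**Proof.** If $e_{n\ell}<1$, then $A-b$ is negative definite on some $n$-dimensional subspace of $C_0^\infty(0,\infty)$. Extend a basis by (8), and approximate the extensions by test functions. This gives an $n$-dimensional space of test functions on which $J$ is negative definite. Each of the two spaces contains a nonzero element obeying any $n-1$ linear conditions. □

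## 3 The Coulomb lower bound for all levels

Let
$$v_0=\tfrac12,\qquad v_\ell=\frac{2\ell}\pi\quad(\ell\ge1).$$

**Theorem 1.** *For all $n\ge1$, $\ell\ge0$ and $0<v\le v_\ell$,*
$$e_{n\ell}(v)\ge{\cal E}_{n\ell}(v).$$

The three-dimensional Coulomb Hamiltonian is bounded below only for $v\le2/\pi$ [2]. The theorem therefore covers every level of that operator whose Klein–Gordon counterpart is real. We treat $\ell\ge1$ and $\ell=0$ separately.

### 3.1 Nonzero angular momentum

At fixed $r$, the $t$-dependent part of $J$ has the ground state $e^{-bt}$. Retaining only its energy produces the Klein–Gordon operator, as in the Born–Oppenheimer lower bound for ground states [10]. To reach excited states we must also control how $e^{-bt}$ varies with $r$.

**Step 1: a moving basis.** Let $U$ be a test function, and put $r=e^s$ and $U=\sqrt r\,X$. In this subsection primes denote $d/ds$, and norms and inner products refer to $L^2(dt)$. Completing the square in $t$ gives
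$$J=\int\big(\|X'\|^2+Q\|X\|^2+D\big)\,ds,\tag{9}$$
where
$$Q=\nu^2-2vr+\kappa^2r^2,\qquad D=\|Z\|^2,\qquad Z=r(X_t+bX).$$
The function $\varphi=\phi/\sqrt r$ solves $\varphi''=Q\varphi$. We put
$$\omega=\frac{\varphi'}\varphi,\qquad B=r+v,\qquad\gamma=\frac v{2B}<\frac12,$$
and note that $\gamma'=-\gamma(1-2\gamma)$.

The Laguerre functions $\chi_j=(-1)^j\sqrt{2b}\,e^{-bt}L_j(2bt)$ form an orthonormal basis of $L^2(dt)$. Since $b'/b=-2\gamma$, they satisfy
$$\chi_0'=\gamma\chi_1,\qquad\chi_1'=2\gamma\chi_2-\gamma\chi_0 .$$
Let $X_j$ and $Z_j$ be the components of $X$ and $Z$ in this basis, and set
$$u=X_0,\qquad w=X_1,\qquad z=X_2-\tfrac12X_1 .$$
Then
$$(\chi_0,X')=u'-\gamma w,\qquad(\chi_1,X')=w'+\gamma(u-w-2z).\tag{10}$$

The sum $\chi_j+\chi_{j-1}$ vanishes at $t=0$ and obeys $(b-\partial_t)(\chi_j+\chi_{j-1})=2b\chi_j$. Integration by parts therefore gives $Z_j+Z_{j-1}=2BX_j$ for $j\ge1$. Moreover, Bessel's inequality gives
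$$D\ge\tfrac12(Z_0+Z_1)^2+\tfrac16(2Z_2+Z_1-Z_0)^2 .$$
Consequently
$$D\ge B^2\sum_{j\ge1}X_j^2,\qquad D\ge B^2\big(2w^2+\tfrac83z^2\big).\tag{11}$$

We split the integral (9) at the point $r_*=e^{s_*}$ defined by
$$2vr_*=\nu(\nu+\tfrac54).$$
The hypothesis on $v$ gives $\nu\ge\lambda\sqrt{1-4/\pi^2}>1$. For $B_*=r_*+v$ it follows that
$$2B_*^2\ge8vr_*\ge(2\nu+1)^2\ge9 .\tag{12}$$

**Step 2: the logarithmic derivative.** We claim that
$$\varphi>0\quad\text{and}\quad0\le\omega\le\nu\qquad\text{for }r\le r_*.\tag{13}$$
Put $\xi=2vr$ and $\omega_-=\nu-p_1\xi-p_2\xi^2$. Here $p_1=1/(2\nu+1)$, and $p_2>0$ is chosen so that $\omega_-$ vanishes at $r_*$. Then
$$\omega_-'+\omega_-^2-(\nu^2-\xi)=\xi^2\big[(p_1+p_2\xi)^2-(2\nu+2)p_2\big].$$
The bracket increases with $\xi$. At $r_*$ it is nonpositive exactly when $\nu(2\nu+1)\le(2\nu+2)(\nu-\frac14)$, that is, when $\nu\ge1$. Thus $\omega_-'+\omega_-^2\le Q$ for $r\le r_*$.

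The function $\varphi_-=r^\nu\exp(-p_1\xi-\frac12p_2\xi^2)$ has logarithmic derivative $\omega_-$. The Wronskian $\varphi'\varphi_--\varphi\varphi_-'$ vanishes at $s=-\infty$, and on $r\le r_*$ it is nondecreasing as long as $\varphi>0$. Hence $\varphi$ stays positive there and $\omega\ge\omega_-\ge0$. The upper bound in (13) follows from (5).

**Step 3: the region $r\le r_*$.** By (6),
$$\|X'\|^2+Q\|X\|^2=\|X'-\omega X\|^2+(\omega\|X\|^2)' .$$
By (10), the first two components of $X'-\omega X$ are
$$F_0=u'-\omega u-\gamma w,\qquad F_1=w'-\omega w+\gamma(u-w-2z).$$
Let $c=\gamma B^2/(2B_*^2)$. Then $c\le\gamma/2$, with equality at $r_*$, and $c'=(1-2\gamma)c$. Therefore
$$(2cuw)'=2c(wF_0+uF_1)+2c(2\omega+1-\gamma)uw+2c\gamma(w^2-u^2+2uz).$$
Completing the squares in $F_0$ and $F_1$ and using (11), we obtain
$$\begin{aligned}F_0^2+F_1^2+D-(2cuw)'\ge{}&(2c\gamma-c^2)u^2+(2B^2-2c\gamma-c^2)w^2+\tfrac83B^2z^2\\&-2c(2\omega+1-\gamma)uw-4c\gamma uz .\end{aligned}$$
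The coefficient of $u^2$ is at least $\frac32c\gamma$. Since $c\gamma=v^2/(8B_*^2)\le B^2/(8B_*^2)$, the coefficient of $w^2$ is at least $B^2$. We minimize over $w$ and $z$ and use (12) and (13). The right-hand side is then at least
$$\left[\frac32-\frac{(2\nu+1)^2}{2B_*^2}-\frac{3\gamma^2}{4B_*^2}\right]c\gamma\,u^2\ge0 .$$
Hence the region $r\le r_*$ contributes to (9) at least
$$\big[\omega\|X\|^2+\gamma uw\big]_{s=s_*}.\tag{14}$$

**Step 4: the region $r\ge r_*$.** Here $Q_0\equiv\nu^2-2vr$ is negative. Put $M=Q_0+B^2=\lambda^2+r^2$. The two inequalities (11) give in turn
$$Q\|X\|^2+D\ge Qu^2+\frac M{B^2}D\ge Qu^2+M\big(2w^2+\tfrac83z^2\big).$$
We also have
$$(\chi_0,X')^2\ge u'^2-2\gamma u'w,\qquad(\chi_1,X')^2\ge\gamma u\,(\chi_1,X')-\tfrac14\gamma^2u^2 .$$
With (10), these yield
$$\|X'\|^2\ge(\gamma uw)'+u'^2+\tfrac34\gamma^2u^2-3\gamma w(u'-\alpha u)-2\gamma^2uz,\qquad\alpha=\tfrac13-\gamma .$$
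Add the two estimates and minimize over $w$ and $z$. With $\theta=9\gamma^2/(8M)\le\gamma^2/2$, the integrand of (9) is at least
$$(\gamma uw)'+u'^2-\theta(u'-\alpha u)^2+\Big[Q+\theta\big(\tfrac23M-\tfrac13\gamma^2\big)\Big]u^2 .\tag{15}$$

Now define
$$y=\sqrt{1-\theta}\;u,\qquad\mu=\frac{r^2}M,\qquad k=-\frac{\theta'}{2\theta}=1+\mu-2\gamma,\qquad\eta=\theta(\alpha-k)<0 .$$
Then (15) equals
$$(\gamma uw+\eta u^2)'+y'^2+Qy^2+\theta\big(Q+\tfrac23M-\Gamma\big)u^2,\tag{16}$$
where, because $\mu'=2\mu(1-\mu)$,
$$\begin{aligned}\Gamma&=\alpha^2+\frac{\gamma^2}3+\frac{\eta'}\theta+\frac{k^2\theta}{1-\theta}\\&=\frac{13}9+\frac43\mu+4\mu^2-\Big(\frac{19}3+6\mu\Big)\gamma+\frac{22}3\gamma^2+\frac{k^2\theta}{1-\theta}.\end{aligned}$$
Since $0<k<2$ and $\theta\le\gamma^2/2\le\frac18$, the last two terms total at most $(\frac{22}3+\frac{16}7)\gamma^2<5\gamma$. Hence
$$\Gamma\le\Gamma_0\equiv\tfrac{13}9+\tfrac43\mu+4\mu^2<\tfrac{61}9 .$$
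On the other hand,
$$Q+\tfrac23M\ge G\equiv Q_0+\tfrac23M=\tfrac53\lambda^2-\tfrac52v^2+\tfrac23\big(r-\tfrac32v\big)^2 .$$
We check that $G\ge\Gamma_0$ for $r\ge r_*$, using that $r_*$ decreases as $v$ increases.

- For $\ell\ge3$, we have $G\ge(\frac53-\frac{10}{\pi^2})\lambda^2>7$.
- For $\ell=2$, we have $r_*>2.87$ and $\frac32v<1.91$. Thus $G>6.36+\frac23(0.96)^2>6.9$.
- For $\ell=1$, we have $r_*>2.78$ and $G\ge2.736+\frac23(r-0.955)^2$. At $r=2.78$ this minorant exceeds $4.95$, while $\Gamma_0<4.88$. For larger $r$ its $r$-derivative exceeds $2.4$, while $d\Gamma_0/dr\le42/r^3<2$.

The last term of (16) is therefore nonnegative.

**Step 5: conclusion.** Integrate (16) over $s\ge s_*$ and add (14). The terms $\gamma uw$ cancel. At $s_*$ we have $\eta<0$, $\omega\ge0$ and $\|X\|^2\ge y^2$. Hence
$$J[U]\ge\omega(s_*)\,y(s_*)^2+\int_{s_*}^\infty(y'^2+Qy^2)\,ds .$$
Impose the $n-1$ linear conditions that $u$ vanish at $r_1,\dots,r_{n-1}$. The right-hand side is then nonnegative by (7), written for $\varphi$ in the variable $s$. Lemma 1(b) proves Theorem 1 for $\ell\ge1$. □

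### 3.2 Zero angular momentum

In this subsection primes denote $d/dr$. It is convenient to put
$$\delta=1-\sigma,\qquad a=v/\sigma\in(0,1].$$
Then
$$\sigma\ge\tfrac12,\qquad v^2=\sigma\delta,\qquad\frac1\sigma=1+a^2,\qquad v=\frac a{1+a^2},\qquad\delta=av .$$
By (4), $\sum_jr_j^{-2}\le a^2/2$. In particular, all $r_j\ge\sqrt2$.

**Step 1: reduction to a Schrödinger operator.** Introduce polar coordinates $(\varrho,\vartheta)$ in the quadrant, as in the trace form of Kato's inequality (see, e.g., Ref. [11]). A test function vanishes at $\vartheta=\pi/2$. Dropping the radial derivative and using $m\ge1$, we find
$$I[U]\ge\int_0^\infty\frac{d\varrho}\varrho\int_0^{\pi/2}(U_\vartheta^2+\varrho^2U^2)\,d\vartheta\ge\int_0^\infty\coth\frac{\pi r}2\;U(r,0)^2\,dr .$$
By (8) and density,
$$A+1\ge\frac Rr,\qquad R(r)\equiv r\Big(1+\coth\frac{\pi r}2\Big)>\frac2\pi>v .\tag{17}$$

Given $\psi$, let $u=2(A+1)^{-1}\psi\in H_0^1$ and $f=\psi-u$. The spectral theorem gives
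$$(\psi,(A-1)\psi)=\tfrac12\big(\|u'\|^2+\kappa^2\|u\|^2\big)+(f,(A+1)f).$$
We use (17), subtract $\int v(u+f)^2/r$, and minimize pointwise over $f$. The result is
$$2(\psi,(A-b)\psi)\ge\int_0^\infty\big[u'^2+(\kappa^2-W)u^2\big]dr,\tag{18}$$
where
$$W=\frac{2v}r+\frac{2v^2}{r(R-v)}=\frac{2v}{r-\frac v2(1-e^{-\pi r})} .$$
This potential is weaker than the Klein–Gordon attraction near the origin and stronger far from it. We shall use the gain near the origin to pay for a translation of the Klein–Gordon problem by
$$\epsilon=\delta/6 .$$

**Step 2: the region $r\le\frac12$.** Let $\tau=1+4r$ and $\Delta=\delta/(r\tau)$. We claim that
$$(\rho+\Delta)'+(\rho+\Delta)^2\le\kappa^2-W .\tag{19}$$
By (5),
$$\Delta'+2\rho\Delta+\Delta^2\le\frac{v^2}{r^2\tau^2}\big[1-8a^2r-2(a+a^3)r\tau\big].$$
Also $\rho'+\rho^2=q$, and
$$\kappa^2-W-q=\frac{v^2}{r^2}\Big(1-\frac{2r}{R-v}\Big).$$
So (19) follows from
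$$S\equiv2(\tau+1)+4a^2+(a+a^3)\tau-\frac{\tau^2}{R-v}\ge0 .\tag{20}$$

To prove (20), note that $a^3\ge a^2-a/4$ and
$$\frac1{R-v}=\frac1R+\frac a{R^2+R^2a^2-Ra}\le\frac1R+\frac a{R^2-\frac14}.$$
The inequality $x\coth x\ge1+x^2/3-x^4/45$ shows that $R\ge0.636+r+r^2/2$ on $[0,\frac12]$. On that interval, therefore,
$$(1.6+11.2r)R-\tau^2\ge r(0.7232-4r+5.6r^2)\ge0,$$
$$6.9\big(R^2-\tfrac14\big)-\tau^2\ge0.066+0.776r-4.72r^2+6.9r^3\ge r(0.9-4.72r+6.9r^2)\ge0 .$$
In both lines the final quadratic has negative discriminant. Combining these estimates gives
$$S\ge2.4-3.2r-(6.15-3r)a+(5+4r)a^2 .$$
The right-hand side is linear in $r$. Its values at $r=0$ and $r=\frac12$ are
$$2.4-6.15a+5a^2\qquad\text{and}\qquad0.8-4.65a+7a^2 .$$
These quadratics also have negative discriminants, which proves (20).

Now apply (6) with $\rho+\Delta$ in place of $\rho$. No boundary term arises at the origin, since $u^2=o(r)$. As $\Delta(\frac12)=4\epsilon$, we obtain
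$$\int_0^{1/2}\big[u'^2+(\kappa^2-W)u^2\big]dr\ge\big[\rho(\tfrac12)+4\epsilon\big]u(\tfrac12)^2 .\tag{21}$$

**Step 3: the region $r\ge\frac12$.** We claim that here
$$\kappa^2-W(r)\ge q(r-\epsilon).\tag{22}$$
This says that $W(r)\le 2v/(r-\epsilon)+v^2/(r-\epsilon)^2$. Taking reciprocals, it is equivalent to
$$\Big(\epsilon+\frac v2e^{-\pi r}\Big)(4r+2v-4\epsilon)\ge v^2,$$
or, in terms of $a$, to
$$\Big(\frac16+\frac{e^{-\pi r}}{2a}\Big)\Big(4r+2a+\big(4r-\tfrac23\big)a^2\Big)\ge1 .$$
Drop the nonnegative $a^2$ term and apply the Cauchy–Schwarz inequality. With $x=\sqrt{2r/3}>\frac12$, the left-hand side is at least $(x+e^{-3\pi x^2/4})^2$.

This is clearly at least $1$ if $x\ge1$. On $[\frac12,1)$, the function $-\ln(1-x)-\frac{3\pi}4x^2$ takes its minimum at
$$x=\tfrac12+\sqrt{\tfrac14-\tfrac2{3\pi}}=0.694\ldots,$$
where its value is $0.049\ldots>0$. Thus $e^{-3\pi x^2/4}\ge1-x$, and (22) follows.

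Impose on $\psi$ the $n-1$ linear conditions $u(r_j+\epsilon)=0$. Then (22) and (7) give
$$\int_{1/2}^\infty\big[u'^2+(\kappa^2-W)u^2\big]dr\ge-\rho(\tfrac12-\epsilon)\,u(\tfrac12)^2 .\tag{23}$$

**Step 4: conclusion.** Since $r_j\ge\sqrt2$, we have $(r_j-\frac12)^{-2}\le2.4\,r_j^{-2}$. The formula for $\rho$ in (5) then yields
$$\frac{\rho(\frac12-\epsilon)-\rho(\frac12)}\epsilon\le\frac{4\sigma}{1-2\epsilon}+1.2\,a^2=4-\frac{8\delta}{3-\delta}+1.2\,a^2\le4 .$$
The last inequality holds because $\delta=\sigma a^2\ge a^2/2$. The sum of (21) and (23) is therefore nonnegative. By (18) and Lemma 1(a), Theorem 1 holds for $\ell=0$ as well. □

### 3.3 Accuracy of the bound

**Proposition.** *For fixed $n$, $\ell$ and $m$,*
$$0\le e_{n\ell}(v)-{\cal E}_{n\ell}(v)=O(v^{9/2})\qquad(v\to0).$$

**Proof.** Take $m=1$ and use
$$\sqrt{1+p^2}\le1+\tfrac12p^2-\tfrac18p^4+\tfrac18|p|^{9/2}.$$
As trial space choose the first $n$ Schrödinger hydrogen states of angular momentum $\ell$. Their Fourier transforms are $O(|p|^{-4})$, so the matrix elements of $|p|^{9/2}$ are finite. By scaling they are $O(v^{9/2})$.

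The $v^2$ term of the resulting $n\times n$ matrix is diagonal with distinct entries. First-order perturbation theory, with the familiar expectation value of $p^4$, gives the largest eigenvalue as
$$1-\frac{v^2}{2(n+\ell)^2}-\frac{v^4}{2(n+\ell)^4}\Big(\frac{n+\ell}{\lambda}-\frac34\Big)+O(v^{9/2}).$$
This is an upper bound to $e_{n\ell}$, and it agrees with the expansion of (3) through order $v^4$. The lower bound is Theorem 1. □

## 4 Envelope theory for excited levels

We now insert Theorem 1 into the tangent construction of Ref. [1]. Write (3) as
$${\cal E}_{n\ell}(v)=m\sqrt{1-\frac{v^2}{P_{n\ell}^2(v)}},\qquad P_{n\ell}^2(v)=\big(n-\tfrac12\big)^2+\lambda^2+(2n-1)\sqrt{\lambda^2-v^2}.\tag{24}$$
The function $P_{n\ell}(v)$ is decreasing, and $P_{n\ell}(0)=n+\ell$. Replacing it by $n+\ell$ in (24) gives the upper bound to $e_{n\ell}$ of Lucha and Schöberl [12].

**Theorem 2 (envelope lower bound for all levels).** *Let $V(r)=g(-1/r)$, where $g$ is convex and differentiable. Let $n\ge1$ and $\ell\ge0$.*

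(a) *For every $t>0$ with $0<t^2V'(t)\le\beta v_\ell$,*
$$E_{n\ell}\ge V(t)+tV'(t)+\beta\,{\cal E}_{n\ell}\big(t^2V'(t)/\beta\big).\tag{25}$$

(b) *Let $0<\bar v\le v_\ell$ and $P=P_{n\ell}(\bar v)$. Then*
$$E_{n\ell}\ge\min_{r>0}\left[\beta\sqrt{m^2+\frac{P^2}{r^2}}+V(r)\right],\tag{26}$$
*provided that the minimum is attained at a point $\hat r$ with $\hat r^2V'(\hat r)\le\beta\bar v$.*

**Proof.** Convexity gives
$$V(r)\ge V(t)+tV'(t)-\frac{t^2V'(t)}r .$$
The min–max principle and Theorem 1 then prove (a).

For (b), take $t=\hat r$ and $v=\hat r^2V'(\hat r)/\beta$. Stationarity at $\hat r$ means that $v=P^2/\sqrt{m^2\hat r^2+P^2}$. Since $v\le\bar v$, we have $P_{n\ell}(v)\ge P$. Hence
$${\cal E}_{n\ell}(v)\ge m\sqrt{1-\frac{v^2}{P^2}}=\sqrt{m^2+\frac{P^2}{\hat r^2}}-\frac v{\hat r}.$$
Substitution in (25) gives (26). □

For $(n,\ell)=(1,0)$, Eq. (24) reduces to $\bar v=P\sqrt{1-P^2}$. This is the family of ground-state bounds derived in Ref. [1] from the Martin–Roy inequality.

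## 5 The Coulomb-plus-linear potential

The potential $V(r)=-c_1/r+c_2r$, with $c_1\ge0$ and $c_2>0$, is convex in $-1/r$ and concave in $r^2$. The minimum in (26) is located where
$$c_1+c_2r^2=\frac{\beta P^2}{\sqrt{m^2r^2+P^2}}.$$
The left-hand side increases with $r$ and the right-hand side decreases. The condition of Theorem 2(b) therefore holds whenever
$$c_1+c_2\,\frac{P^2}{m^2}\Big(\frac{P^2}{\bar v^2}-1\Big)\le\beta\bar v,\qquad P=P_{n\ell}(\bar v).$$
Under this condition $E_{n\ell}$ lies between two values of the single expression (2). The lower one has $P=P_{n\ell}(\bar v)$, and the upper one has $P=2n+\ell-\frac12$.

As an illustration, take the couplings $\beta=1$, $c_1=0.1$, $c_2=0.25$ used in Ref. [1], with $m=5$. For the first radial excitation, we evaluate (25) at $t=1.2$ and the upper expression at $r=2.1$. This gives
$$5.42<E_{20}<5.75 .$$
The upper expression for the ground state, evaluated at $r=1.2$, gives $E_{10}<5.38$. Thus the lower bound on $E_{20}$ exceeds the ground-state energy itself, and the two levels are rigorously separated.

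## 6 Summary and conclusion

The Klein–Gordon hydrogen spectrum lies below the spinless-Salpeter hydrogen spectrum level by level, at all couplings for which both are defined. The two spectra agree through the fine-structure term. This extends the Martin–Roy inequality to every radial excitation. It also gives the envelope lower bound of Ref. [1] an explicit $P$-number for each pair $(n,\ell)$.

Some restrictions remain. For $\ell=0$ and $\frac12<v\le2/\pi$ the Klein–Gordon levels are not real, and Theorem 1 makes no statement. For $\ell\ge1$ we have not treated $2\ell/\pi<v\le\ell+\frac12$, a range that is supercritical for the full Coulomb Hamiltonian but could be used in tangential potentials. Finally, because the tangential coupling is bounded, (25) becomes weak for confining potentials when $m$ is small or $n$ is large.
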